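\documentclass[pra,twocolumn,letterpaper]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Spectral transforms in optical lattices at the speed limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The shortest time in which on-site potentials can carry every energy eigenstate of a large one-dimensional tight-binding lattice onto its own site is determined. No special pattern of tunneling amplitudes is needed. For $n$ sites with tunneling amplitude $J$, and a potential that is uniform, periodic or homogeneously disordered, the time is $\hbar n/2J$ to leading order, with an error that vanishes for all input states as $n\to\infty$. This is the time that the fastest wavepacket needs to cross the lattice once, and it is shorter by a factor of $\pi$ than the best general construction known. The same optimal time is found for the discrete Fourier transform. Any lattice with bounded parameters can be transformed in a time $\pi\hbar n/4J$, and this constant is also sharp. The results follow from a single criterion, which compares the number of states that must be moved with the number that free flight can carry.
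\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Measuring and lowering the temperature of atoms in an optical lattice is difficult~\cite{McKay}, partly because states of different energy occupy the same region of space. A spectral transform removes this obstacle by sending the $k$th single-particle energy eigenstate to the $k$th lattice site. An image of the cloud is then a histogram of its energies, and hot atoms can be removed by position. Heating and loss continue during the transform, so it should be as fast as the tunneling allows.

The idea is due to Feder~\cite{Feder}, who showed that a static linear potential performs the transform exactly if the tunneling amplitudes follow the Krawtchouk pattern used for perfect state transfer~\cite{Christandl}. The same lattice underlies a discrete fractional Fourier transform~\cite{Atakishiyev,Weimann}. Feder also argued that no static potential works for a uniform lattice, and raised the questions of extending the transform to other lattices and to the quantum Fourier transform.

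With time-dependent control, any single-particle unitary can be assembled from two-site rotations~\cite{Reck,Clements} or from sections of a coupled array~\cite{Youssry}. Roth {\it et al.}~\cite{Roth} recently adapted the mesh of Ref.~\cite{Clements} to optical superlattices, and applied it to eigenbasis rotations and the Fourier transform. For $n$ sites and tunneling amplitude $J$, its $n$ layers take a tunneling time $\pi\hbar n/2J$. The light cone~\cite{Lieb} requires only $\hbar n/2J$. Speed limits have been studied closely for the transfer of a single excitation~\cite{Yung,Murphy,Roman}, and fast reversals give a modest gain over swaps in the routing of qubits~\cite{Bapat}. A spectral transform, however, must move $n$ orthogonal states at once, and most of them cannot travel at the maximal group velocity.

This work shows that the light-cone time is nevertheless enough for a large uniform lattice, and finds the optimal time for lattices with general on-site energies. The main idea is that free flight is, up to operations of short range, a permutation of the sites. Its trajectories are straight lines, and whenever two of them meet, the states that they carry can be exchanged at negligible cost. A suitable choice of exchanges produces every rearrangement that is not forbidden by a simple count of states. The results are asymptotic in $n$, and assume non-interacting atoms and fast, site-resolved potentials.

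The model is defined in Sec.~\ref{sec:model}. Section~\ref{sec:transform} states the main result and proves the lower bound on the time, and Sec.~\ref{sec:protocol} constructs a protocol that attains it. Particular lattices are treated in Sec.~\ref{sec:lattices}, and Sec.~\ref{sec:conclusions} concludes.

\section{Atoms in Optical Lattices}
\label{sec:model}

Consider non-interacting atoms on sites $j=1,\ldots,n$ between hard walls, with single-particle Hamiltonian
\begin{equation}
H_0=-\sum_{j=1}^{n-1}J_j\big(|j\rangle\langle j+1|+\mathrm{H.c.}\big)
+\sum_{j=1}^n\varepsilon_j|j\rangle\langle j|,
\end{equation}
where $J_j\geq J>0$. The tunneling amplitudes stay fixed. The only control is a real, piecewise constant potential of unrestricted strength,
\begin{equation}
H(t)=H_0+\sum_jV_j(t)|j\rangle\langle j|.
\end{equation}
With $L=n+1$, lengths and times will be measured using
\begin{equation}
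X=\sum_j\frac{j}{L}|j\rangle\langle j|,\qquad t_0=\frac{\hbar L}{2J}.
\end{equation}
Let $\Pi_c$ project onto the sites with $j/L\leq c$, and let $H_{\rm u}$ be the uniform lattice, with $J_j=J$ and $\varepsilon_j=0$. Its velocity operator $\hat u=i(t_0/\hbar)[H_{\rm u},X]$ is tridiagonal with entries $\pm i/2$, so $\|\hat u\|\leq1$.

Two measures of error are useful. The operator norm $\|\cdot\|$ gives the error for the worst input state, and $\|O\|_2=(\Tr\,O^\dagger O/n)^{1/2}$ gives its root-mean-square value. Below, a unitary $U$ always stands for a sequence with $n\to\infty$. Define $\Theta(U)$ as the infimum of those $\theta$ for which, given any $\delta>0$, a potential acting for a time $\theta t_0$ produces $U$ with worst-case error at most $\delta$ for all large $n$. Define $\Theta_2(U)$ in the same way with the mean error. Running one protocol after another gives $\Theta(UU')\leq\Theta(U)+\Theta(U')$, and likewise for $\Theta_2$.

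Short, strong pulses imprint arbitrary site phases in arbitrarily little time. Since the chain has no loops, conjugation by these phases gives each bond any desired phase. Any complex number of modulus at most $J_j$ is the mean of two of modulus $J_j$. By the Trotter formula, the potential can therefore simulate any nearest-neighbor Hamiltonian with tunneling moduli at most $J_j$, to any accuracy and with no loss of time. In particular, bonds can be switched off and protocols can be reversed.

Any unitary on $q$ consecutive sites is a product of $q$ layers of nearest-neighbor rotations and site phases~\cite{Clements}, and each layer takes at most $\pi\hbar/2J$. Disjoint intervals can be treated in parallel. Thus if $B$ is block diagonal in intervals of length at most $\eta$ (that is, about $\eta L$ sites),
\begin{equation}
\Theta(B)\leq\pi\eta.
\label{block}
\end{equation}

\section{Spectral Transform}
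\label{sec:transform}

\subsection{Static Potentials}
\label{sec:static}

Let $|v_k\rangle$ be the real eigenvectors of $H_0$, with energies $\epsilon_1<\cdots<\epsilon_n$. The spectral transform is
\begin{equation}
U=\sum_ke^{i\phi_k}|k\rangle\langle v_k|.
\label{ST}
\end{equation}
The phases $\phi_k$ do not affect $\Theta$ or $\Theta_2$.

Static potentials are very restrictive. Suppose that $U=e^{-i(H_0+V)t/\hbar}$. The Hamiltonian is real, so $U$ is a symmetric matrix, and the lattice must satisfy
\begin{equation}
|\langle j|v_k\rangle|=|\langle k|v_j\rangle|.
\label{selfdual}
\end{equation}
Moreover, $UH_0U^\dagger=D\equiv\sum_k\epsilon_k|k\rangle\langle k|$, and complex conjugation gives $UDU^\dagger=H_0$. Hence $U$ commutes with $H_0+D$ as well as $H_0+V$, and so with the diagonal matrix $V-D$. No eigenvector of a chain vanishes on the first site, so the first column of $U$ has no zeros, and $V-D$ is a constant. The potential must therefore reproduce the spectrum, as was noticed in two examples in Ref.~\cite{Feder}. General lattices call for time-dependent potentials.

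\subsection{Time-Dependent Potentials}

The main result applies to any $U$ with two properties. The first is that the initial and final positions nearly commute,
\begin{equation}
\|[X,Y]\|_2\to0,\qquad Y\equiv U^\dagger XU.
\label{commute}
\end{equation}
The second is that their joint distribution has a weak limit on the unit square,
\begin{equation}
\frac1n\sum_{j,k}|\langle k|U|j\rangle|^2\,\delta_{(j/L,\,k/L)}\to\mu.
\label{mu}
\end{equation}
Both marginals of $\mu$ are uniform. The second property always holds along a subsequence, and the first is verified for spectral transforms in Sec.~\ref{sec:lattices}.

Free atoms have velocities $u=\cos p$, with $p$ uniform in $[0,\pi]$. The number of states per site that free flight carries across a gap of length $d$ in a time $\theta t_0$ is
\begin{equation}
C_\theta(d)=\int_0^\pi\frac{dp}{\pi}\,(\theta\cos p-d)_+,
\end{equation}
where $z_+=\max(z,0)$. This capacity equals $(-d)_+$ for $|d|\geq\theta$, and otherwise
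\begin{equation}
C_\theta(d)=\frac1\pi\left[\sqrt{\theta^2-d^2}-d\arccos\frac d\theta\right].
\end{equation}
It increases strictly with $\theta$ when $|d|<\theta$. Let $\theta_\mu$ be the least $\theta\geq0$ for which
\begin{equation}
\mu(x>a,\;y\leq b)\leq C_\theta(a-b)\quad\forall\,a,b\in[0,1].
\label{criterion}
\end{equation}
Because $\mu(x\leq a,y>b)=\mu(x>a,y\leq b)+a-b$, this also limits motion to the right. In particular, $\mu$ is supported in $|x-y|\leq\theta_\mu$.

{\it If $U$ satisfies Eqs.~(\ref{commute}) and (\ref{mu}), then}
\begin{equation}
\Theta_2(U)\leq\theta_\mu,\qquad\Theta(U)\leq\max(1,\theta_\mu).
\label{upper}
\end{equation}
{\it If in addition $J_j=J$ on every bond, then}
\begin{equation}
\Theta(U)\geq\Theta_2(U)\geq\theta_\mu.
\label{lower}
\end{equation}
These two equations are the main result. For uniform tunneling, the optimal time is exactly $\theta_\mu t_0$ to leading order for the mean error, and also for the worst-case error whenever $\theta_\mu\geq1$.

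\subsection{Speed Limit}

The lower bound is obtained with a moving cutoff, a standard tool for transport bounds~\cite{Faupin}. Let $J_j=J$, let $\tilde U(s)$ be the propagator of any protocol at time $st_0$, and set $\varrho(s)=\tilde U(s)(1-\Pi_a)\tilde U^\dagger(s)$. Let $f(x)$ equal $1$ for $x\leq0$, fall linearly to zero at $x=\eta\equiv L^{-1/2}$, and vanish thereafter. With $c=(b-a)/\theta$, define
\begin{equation}
f_s=f(X-a-cs),\qquad g(s)=\Tr\,f_s\varrho(s).
\end{equation}
Then $g(0)\leq\eta L+1$ and $g(\theta)\geq\Tr\,\Pi_b\varrho(\theta)$.

All on-site terms commute with $f_s$, so for almost every $s$
\begin{equation}
\frac{dg}{ds}=\Tr\left\{\left(\frac{it_0}{\hbar}[H_{\rm u},f_s]+\partial_sf_s\right)\varrho\right\}.
\end{equation}
The operator in parentheses is $(c-\hat u)/\eta$ restricted to the $q\leq\eta L+1$ sites of the ramp, plus two end bonds of trace norm $O(1/\eta)$. Since $0\leq\varrho\leq1$, only its positive eigenvalues can increase $g$:
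\begin{equation}
\frac{dg}{ds}\leq\frac1\eta\sum_{l=1}^q\left(c-\cos\frac{\pi l}{q+1}\right)_++O(1/\eta).
\end{equation}
The sum is a Riemann sum for a monotonic function of total variation at most $2$. Replacing it by the integral and integrating over $s$ gives
\begin{equation}
\|\Pi_b\tilde U(\theta)(1-\Pi_a)\|_2^2\leq C_\theta(a-b)+O\!\left(\frac{1+\theta}{\sqrt n}\right).
\label{finite}
\end{equation}
If $\|\tilde U(\theta)-U\|_2\leq\delta$, the left side is within $2\delta+o(1)$ of $\mu(x>a,y\leq b)$. Letting $n\to\infty$ and then $\delta\to0$ proves Eq.~(\ref{lower}). The bound is saturated by the familiar melting of a free-fermion domain wall~\cite{Antal}.

\section{Optimal Protocol}
\label{sec:protocol}

This section proves Eq.~(\ref{upper}). All auxiliary parameters are held fixed as $n\to\infty$, and $o(1)$ between operators refers to the operator norm. A permutation $\sigma$ acts as $P_\sigma|j\rangle=|\sigma(j)\rangle$. The standard matrix inequalities used can be found in Ref.~\cite{Bhatia}.

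\subsection{Short-Range Operations}

Say that a unitary $W$ has range $\eta$ if, for every $c$, both $\Pi_cW(1-\Pi_{c+\eta})$ and $(1-\Pi_{c+\eta})W\Pi_c$ are $o(1)$. Then
\begin{equation}
\Theta(W)\leq4\pi\eta.
\label{range}
\end{equation}
The proof is an approximate form of the two-layer decomposition of Ref.~\cite{Gross}. For each of the finitely many cuts $c=2\eta,4\eta,\ldots$ inside the lattice, put $Q_c=W^\dagger\Pi_cW$ and $\Delta_c=\Pi_{c+\eta}-\Pi_{c-\eta}$. The range condition gives
\begin{equation}
Q_c=\Pi_{c-\eta}+\Delta_cQ_c\Delta_c+o(1).
\end{equation}
The middle term is thus nearly a projector. Rounding its eigenvalues to $0$ or $1$ gives a projector $Q_c'=Q_c+o(1)$, which for large $n$ has the same rank as $\Pi_c$. A unitary acting within the window $\Delta_c$ therefore maps $Q_c'$ to $\Pi_c$.

The windows are disjoint, so the product $B$ of these unitaries obeys $BQ_c'B^\dagger=\Pi_c$ for every cut. Hence $WB^\dagger$ commutes with each of these $\Pi_c$ up to $o(1)$. Its blocks between successive cuts are nearly unitary, and their polar factors form a unitary $B'$ with $W=B'B+o(1)$. Both factors have blocks of length at most $2\eta$, so Eq.~(\ref{block}) gives Eq.~(\ref{range}).

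Two cases will be needed. Equation~(\ref{range}) holds for a permutation that moves no site farther than $\eta+o(1)$. Also,
\begin{equation}
\|[X,W]\|\to0\quad\Longrightarrow\quad\Theta(W)=0.
\label{free}
\end{equation}
Indeed, polynomial approximation gives $[f(X),W]=o(1)$ for every continuous $f$. Taking $f$ to fall from $1$ to $0$ on $[c,c+\eta]$ shows that $W$ has range $\eta$ for every $\eta>0$.

\subsection{Reduction to a Permutation}

Divide $(0,1]$ into $A$ equal cells $I_\alpha$, and write $\mu_{\alpha\beta}=\mu(I_\alpha\times I_\beta)$. It will be shown that
\begin{equation}
U=B_2P_\sigma GB_1+o(1).
\label{factor}
\end{equation}
Here $B_1$ and $B_2$ are unitaries acting within cells, the unitary $G$ acts on only $o(n)$ sites, and $\sigma$ sends $n\mu_{\alpha\beta}+o(n)$ sites from $I_\alpha$ to $I_\beta$. The first step is a Hilbert--Schmidt approximation of almost commuting matrices, as in Ref.~\cite{Filonov}.

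Let $\mathcal D(O)$ be $O$ with all elements between different cells deleted. If $\|O\|\leq1$, then for any $\eta>0$
\begin{equation}
\|O-\mathcal D(O)\|_2^2\leq\eta^{-2}\|[X,O]\|_2^2+2A\eta+o(1).
\label{pinch}
\end{equation}
The first term bounds the elements joining sites more than $\eta$ apart. The other deleted elements lie in rows within $\eta$ of a cell boundary, and each row has norm at most one.

By Eqs.~(\ref{commute}) and (\ref{pinch}), $\|Y-\mathcal D(Y)\|_2\to0$. Diagonalize $\mathcal D(Y)$ by a unitary $B_1$ acting within cells. Since $Y$ has the spectrum of $X$, the Hoffman--Wielandt inequality supplies a permutation $\sigma$ with
\begin{equation}
\|B_1YB_1^\dagger-P_\sigma^\dagger XP_\sigma\|_2\to0.
\end{equation}
Therefore $W=UB_1^\dagger P_\sigma^\dagger$ has $\|[X,W]\|_2\to0$, and Eq.~(\ref{pinch}) applies to it too. The cellwise polar factor $B_2$ of $\mathcal D(W)$ is a nearest unitary to $\mathcal D(W)$, so $\|W-B_2\|_2\to0$. This gives $U=B_2P_\sigma G_0B_1$ with $G_0$ unitary and $\delta\equiv\|G_0-1\|_2\to0$. Operations within cells do not alter the weight transferred between cells, so $\sigma$ has the stated counts.

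At most $n\delta$ eigenvalues of $G_0$ are farther than $\sqrt\delta$ from $1$. Replacing all the others by $1$ gives a unitary $G_1=G_0+o(1)$ for which $G_1-1$ has rank at most $n\delta$.

Give site $j$ the label $(\alpha,\beta)$ if it lies in $I_\alpha$ and $\sigma(j)$ lies in $I_\beta$. Project the image of $G_1-1$ onto the sites of one label, and rotate this subspace onto at most $n\delta$ of those sites. Let $B$ be the direct sum of the rotations over all labels. Then $G=BG_1B^\dagger$ acts on at most $A^2n\delta=o(n)$ sites, and
\begin{equation}
P_\sigma G_1=(P_\sigma B^\dagger P_\sigma^\dagger)\,P_\sigma G\,B.
\end{equation}
The outer factors act within cells. Absorbing them into $B_2$ and $B_1$ proves Eq.~(\ref{factor}).

\subsection{Free Flight}

Let $\Phi(x)$ be the distance from $x$ to the nearest even integer. A classical particle bouncing between the walls moves from $x$ to $\Phi(x+su)$ in a time $s>0$. Denote by $\nu_s$ the distribution of $(x,\Phi(x+s\cos p))$, with $x$ and $p$ independent and uniform in $[0,1]$ and $[0,\pi]$. It has a density, and its support is the convex set
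\begin{equation}
\Omega_s=\{(x,y)\in[0,1]^2:|x-y|\leq s\}.
\end{equation}
Call a family of $n$ points {\it ballistic} if all of them lie within $o(1)$ of $\Omega_s$ and their empirical distribution tends to $\nu_s$.

The aim of this subsection is the following. {\it If the points $(j/L,\sigma(j)/L)$ of a permutation can be made ballistic by shifting each coordinate by at most $\eta+o(1)$, then}
\begin{equation}
\Theta(P_\sigma)\leq s+8\pi\eta.
\label{flight}
\end{equation}

Consider $F=\exp(-iH_{\rm u}st_0/\hbar)$. The lattice is the odd sector, under the reflection $R:j\to-j$, of a ring with $2L$ sites. On the ring $F=e^{iLs\cos\hat p}$, where $\hat p$ is the quasimomentum, and $Z=\sum_je^{i\pi j/L}|j\rangle\langle j|$ shifts $\hat p$ by $\pi/L$. For each fixed integer $b$ it follows that
\begin{equation}
F^\dagger Z^bF=Z^be^{i\pi bs\sin\hat p}+O(1/L).
\label{egorov}
\end{equation}
Since $Z$ commutes with smooth periodic functions of $\hat p$ up to $O(1/L)$, so do $\cos\pi X$ and $F^\dagger\cos(\pi X)F$ with each other. Polynomial approximation of the arccosine then gives
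\begin{equation}
\|[X,F^\dagger XF]\|\to0.
\label{Fcomm}
\end{equation}

The trace of $O$ over the odd sector is $\frac12\Tr(O-RO)$. For $O=Z^bh(\hat p)$ with $h$ bounded, $RO$ has at most two nonzero diagonal elements in the momentum basis, and these are negligible. Equation~(\ref{egorov}) therefore yields
\begin{equation}
\frac1n\Tr\big[f(X)F^\dagger g(X)F\big]\to\int f(x)g(y)\,d\nu_s
\label{Flimit}
\end{equation}
for $f(x)=\cos\pi ax$ and $g(y)=\cos\pi by$ with integer $a,b$, and hence for all continuous $f$ and $g$. Finally, $\|\hat u\|\leq1$ implies $\|F^\dagger XF-X\|\leq s$.

Lin's theorem~\cite{Lin,Hastings} states that Hermitian matrices of norm at most one, whose commutator tends to zero in norm, are within $o(1)$ of commuting Hermitian matrices, regardless of dimension. Apply it to Eq.~(\ref{Fcomm}). Let $W_1$ map the common eigenbasis to the site basis, in order of increasing position. By Weyl's inequality, the ordered eigenvalues of both commuting matrices are $j/L+o(1)$. There is thus a permutation $\rho$ with
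\begin{align}
W_1XW_1^\dagger&=X+o(1),\nonumber\\
W_1F^\dagger XFW_1^\dagger&=P_\rho^\dagger XP_\rho+o(1).
\end{align}
The points $(j/L,\rho(j)/L)$ are ballistic, by Eq.~(\ref{Flimit}) and the bound following it. Both $W_1$ and $W_2=FW_1^\dagger P_\rho^\dagger$ satisfy Eq.~(\ref{free}). Since $P_\rho=W_2^\dagger FW_1^\dagger$, one has $\Theta(P_\rho)\leq s$.

Any two ballistic families can be paired off so that every pair is separated by $o(1)$. To see this, project the points onto $\Omega_s$, and cut $\Omega_s$ along a fine grid into pieces of positive area. Each piece contains a positive fraction of each family, and the two counts differ by $o(n)$. The graph of touching pieces is connected. Along a spanning tree of this graph, the counts can be equalized by reassigning $o(n)$ points to neighboring pieces, each point at most once. Pairing within pieces then gives separations of the order of the grid spacing, which is arbitrary.

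Pairing the shifted points of $\sigma$ with those of $\rho$ gives $\sigma=\lambda'\rho\lambda$, where $\lambda$ and $\lambda'$ move no site farther than $\eta+o(1)$. Equation~(\ref{range}) now proves Eq.~(\ref{flight}).

\subsection{Choice of Routes}
\label{sec:routes}

It remains to reach the targets by flights in each of which the lattice is uniformly filled with all velocities. Random routes with this kind of constraint are analogous to Brenier's generalized flows, and the alternation of flights with local rearrangements resembles his transport-collapse scheme~\cite{Brenier}.

Fix $\theta>\theta_\mu$, an even integer $m$, and a multiple $M$ of $A$. For $0\leq s\leq\theta$, draw the lines
\begin{equation}
x=\frac{a-1/2}{M}+u_\ell s,\qquad u_\ell=\cos\frac{\pi(\ell-1/2)}{m},
\label{lines}
\end{equation}
with $a\in\mathbb Z$ and $\ell=1,\ldots,m$. The full set is symmetric under reflection in either wall, so whenever a line leaves $(0,1)$ its mirror image enters. Except at crossings, there are always $w=mM$ lines inside.

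Keep the finitely many lines that meet $[0,1]$. At each time, number them from left to right so that those inside have numbers $1,\ldots,w$. Lines of a given velocity are spaced by $1/M$, so the $i$th line inside is within $1/M$ of $i/w$.

Let $\omega$ take the number of each line just after $s=0$ to its number just before $s=\theta$. Two lines cross at most once. Listing the crossings in time order therefore gives a reduced word for $\omega$, meaning a shortest expression in adjacent transpositions. (A multiple crossing contributes a reduced word for the reversal of the lines involved.)

For a permutation $\tau$ of these numbers, define
\begin{equation}
r_\tau(i,k)=\#\{i'>i:\tau(i')\leq k\}\geq(k-i)_+.
\end{equation}
If $r_\tau\leq r_\omega$ everywhere, then every reduced word for $\omega$ contains a reduced word for $\tau$ as a subword. This combines the rank criterion and the subword property of Bruhat order, Theorems 2.1.5 and 2.2.2 of Ref.~\cite{Bjorner}. In other words, $\tau$ is obtained by turning some crossings into bounces.

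Counting the lines of each velocity separately gives, for $1\leq i,k\leq w$ and $d=(i-k)/w$,
\begin{align}
\frac{r_\omega(i,k)}{w}&=\frac1m\sum_\ell(-d-u_\ell\theta)_++O(1/M)\nonumber\\
&=C_\theta(d)+O(1/M+\theta/m).
\label{supply}
\end{align}

The matrix $w\mu_{\alpha\beta}$ has integer row and column sums $w/A$. By the integrality of transportation polytopes~\cite{Schrijver}, it is an average of integer matrices $q_{\alpha\beta}$ that have the same sums and are obtained by rounding each entry up or down. Assign the number $i$ to the cell containing $i/w$. For each $q$, choose a permutation $\tau$ of $1,\ldots,w$ that sends $q_{\alpha\beta}$ numbers from cell $\alpha$ to cell $\beta$, and let it fix all other numbers. Equation~(\ref{criterion}) gives
\begin{equation}
\frac{r_\tau(i,k)}{w}\leq C_{\theta_\mu}(d)+\frac2A+\frac{A^2}{w}.
\label{demand}
\end{equation}

Put $\bar\theta=(\theta+\theta_\mu)/2$. On $|d|\leq\bar\theta$, the difference $C_\theta(d)-C_{\theta_\mu}(d)$ has a positive minimum. If $A$ is large, and $m$ and $M$ are then taken large enough, Eqs.~(\ref{supply}) and (\ref{demand}) give $r_\tau\leq r_\omega$ in this region. Next, $q_{\alpha\beta}=0$ whenever $\mu_{\alpha\beta}=0$, so $\tau$ moves no number by more than $w(\theta_\mu+2/A)<w\bar\theta$. For $|d|>\bar\theta$, therefore, $r_\tau$ has its least possible value $(k-i)_+$. The same is true if $i$ or $k$ is outside $1,\ldots,w$. Hence $r_\tau\leq r_\omega$ everywhere.

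A reduced word for $\tau$ involves only the numbers $1,\ldots,w$. The subword thus defines $w$ continuous paths $\Gamma_i(s)$ in $[0,1]$, where $\Gamma_i$ runs from number $i$ to number $\tau(i)$. Between crossings, each line inside the lattice carries exactly one path.

Now choose $q$ at random with its weight in the average, choose $i$ uniformly, and choose an independent offset $h$ uniformly in $[-1/2M,1/2M]$. Define the route
\begin{equation}
\gamma(s)=\Phi\big(\Gamma_i(s)+h\big),
\end{equation}
and label it by the cells $(\alpha,\beta)$ of $i$ and $\tau(i)$. This label has probability exactly $\mu_{\alpha\beta}$. The route begins within $2/M$ of $I_\alpha$ and ends within $2/M$ of $I_\beta$.

Let $0=s_0<s_1<\cdots<s_N=\theta$ include $\theta/2$ and all crossing times, and put $\Delta_l=s_{l+1}-s_l$. The number $N$ does not depend on $n$. During the $l$th interval, $\Gamma_i$ is a uniformly chosen line among those inside, with some velocity $u_\ell$. These lines and their mirror images represent each line of Eq.~(\ref{lines}) once modulo $2$. Set $x=\Gamma_i(s_l)+h$. After a random change of sign of $(x,u_\ell)$, which does not affect the route, $x$ is uniform modulo $2$ and $\ell$ is uniform and independent of it.

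Draw $p$ uniformly from the $\ell$th of $m$ equal parts of $[0,\pi]$, and let $y_l=\Phi(x+\Delta_l\cos p)$. It follows that
\begin{equation}
\big(\gamma(s_l),y_l\big)\sim\nu_{\Delta_l},\qquad
|y_l-\gamma(s_{l+1})|\leq\frac{\pi\Delta_l}{2m}.
\label{routelaw}
\end{equation}

\subsection{Full Transform}

Consider first the worst-case error, and take $\theta>\max(1,\theta_\mu)$. In Eq.~(\ref{factor}), call a site exceptional if $G$ acts on it or if its label has $\mu_{\alpha\beta}=0$. There are $o(n)$ such sites. Give every other site $j$ an independent random route $\gamma_j$, together with its points $y_l$, conditioned on having the label of $j$.

An exceptional site is instead sent at constant speed from $j/L$ to the midpoint of the lattice, where it arrives at $s=\theta/2$, and from there to $\sigma(j)/L$. Its speed is at most $1/\theta<1$. For these routes set $y_l=\gamma_j(s_{l+1})$.

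For each $l$, all $n$ points $(\gamma_j(s_l),y_l)$ lie in $\Omega_{\Delta_l}$. By Eq.~(\ref{routelaw}) and the law of large numbers, the routes can be chosen so that each of these $N$ families is ballistic, and so that the positions at every time $s_l$ are asymptotically uniform. Let $\zeta_l(j)$ be the rank of $\gamma_j(s_l)$ among the $n$ positions, with ties broken arbitrarily. Then
\begin{equation}
\max_j|\zeta_l(j)/L-\gamma_j(s_l)|\to0.
\end{equation}
Equation~(\ref{flight}) applies to $\zeta_{l+1}\zeta_l^{-1}$ with $\eta=\pi\Delta_l/2m$, so this permutation takes a time at most $\Delta_l(1+4\pi^2/m)$.

The protocol consists of $B_1$, the permutation $\zeta_0$, these $N$ flights, the permutation $\sigma\zeta_N^{-1}$, and $B_2$. At the time $s_l=\theta/2$, the operation $P_{\zeta_l}GP_{\zeta_l}^\dagger$ is inserted. It acts only within $o(1)$ of the midpoint, so its cost vanishes by Eq.~(\ref{block}). The product of all the steps is $B_2P_\sigma GB_1$, as required.

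The permutations $\zeta_0$ and $\sigma\zeta_N^{-1}$ move no site farther than $\eta_0+o(1)$, where $\eta_0=1/A+2/M$. Altogether,
\begin{equation}
\Theta(U)\leq\theta\left(1+\frac{4\pi^2}{m}\right)+\frac{2\pi}{A}+8\pi\eta_0.
\label{total}
\end{equation}
Taking $A$, $m$ and $M$ large, and then decreasing $\theta$, proves the second bound in Eq.~(\ref{upper}).

For the mean error, take any $\theta>\theta_\mu$. Omit $G$, since $\|G-1\|_2\to0$, and leave the exceptional routes at rest. Only the last permutation $\sigma\zeta_N^{-1}$ needs attention, because $o(n)$ of its displacements may now be large. Cut the lattice into intervals of length $\sqrt{\eta_0}$. All but a fraction $O(\sqrt{\eta_0})$ of the sites are mapped into their own interval, and this partial map extends to a permutation that preserves the intervals. Using it instead costs a time $\pi\sqrt{\eta_0}$ and a mean error $O(\eta_0^{1/4})$. Both are arbitrarily small, which completes the proof of Eq.~(\ref{upper}).

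\section{Particular Lattices}
\label{sec:lattices}

\subsection{Bounded Lattices}

Suppose only that $J_j\geq J$ and $\|H_0\|\leq KJ$, with $K$ independent of $n$. For the spectral transform, $Y=\mathcal N_n(H_0)$, where $L\mathcal N_n(E)$ counts the levels with energy at most $E$.

The levels cannot cluster, by the Thouless argument~\cite{Thouless,Craig}. For $z=E+i\eta J$ with $|E|\leq KJ$ and $0<\eta<1/2$,
\begin{equation}
\frac{\prod_jJ_j}{\prod_k|z-\epsilon_k|}=|\langle1|(z-H_0)^{-1}|n\rangle|\leq\frac{1}{\eta J}.
\end{equation}
If $q$ levels lie within $\eta J$ of $E$, this implies $\eta\leq(2\eta)^q(2K+1)^n$, or
\begin{equation}
\frac qn\leq\frac{\ln(2K+1)}{\ln(1/2\eta)}+O(1/n).
\label{thouless}
\end{equation}
Let $g$ be the average of $\mathcal N_n$ over a window of half-width $\eta J$. Then $\|Y-g(H_0)\|$ is at most the right side of Eq.~(\ref{thouless}). The slope of $g$ is at most $1/2\eta J$, so evaluating the commutator in the energy basis gives
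\begin{equation}
\|[X,g(H_0)]\|_2\leq\frac{\|[X,H_0]\|_2}{2\eta J}\leq\frac{K}{\eta L}.
\end{equation}
Letting $n\to\infty$ and then $\eta\to0$ proves Eq.~(\ref{commute}).

For any $\mu$, with $d=a-b$,
\begin{equation}
\mu(x>a,y\leq b)\leq\min(1-a,b)\leq\frac{1-d}{2}.
\end{equation}
The last expression is the tangent to the convex function $C_{\pi/2}(d)$ at $d=0$. Hence $\theta_\mu\leq\pi/2$. Every subsequence has a further subsequence satisfying Eq.~(\ref{mu}), so for every such family of lattices
\begin{equation}
\Theta(U)\leq\frac\pi2,\qquad\mbox{that is,}\quad t\simeq\frac{\pi\hbar n}{4J}\mbox{ suffices}.
\label{universal}
\end{equation}
The same bound holds for an arbitrary permutation of the sites, for which $[X,Y]=0$.

The constant cannot be reduced. Take $J_j=J$, with $\varepsilon_j=5J$ on the left half and zero on the right. The bands of the two halves do not overlap, and the bond between them does not affect $\mu$. Thus $\mu(x>\frac12,y\leq\frac12)=\frac12$, while $C_\theta(0)=\theta/\pi$, and so $\Theta=\pi/2$.

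\subsection{Homogeneous Lattices}

Let $J_j=J$, and let $\varepsilon_j$ be a bounded stationary ergodic sequence. This includes the uniform lattice, periodic and quasiperiodic superlattices, and independent disorder. For a polynomial $g$, the element $\langle j|g(H_0)|j\rangle$ depends on finitely many neighboring energies. The ergodic theorem then shows that, almost surely, $\Tr[f(X)g(H_0)]/n$ tends to a product of an average over position and an average over energy. The limit $\mathcal N$ of $\mathcal N_n$ is continuous by Eq.~(\ref{thouless}), so $Y=\mathcal N(H_0)+o(1)$. Therefore $\mu$ is uniform on the square.

The support of $\mu$ gives $\theta_\mu\geq1$. Conversely, $\mu(x>a,y\leq b)=(1-a)b\leq(1-d)^2/4$. Since $\arccos z\geq\pi(1-z)/2$ on $[0,1]$,
\begin{equation}
C_1(d)=\frac1\pi\int_d^1\arccos z\,dz\geq\frac{(1-d)^2}{4}
\end{equation}
for $0\leq d\leq1$. Both sides increase by $d$ under $d\to-d$, so the inequality also holds for $-1\leq d<0$. Thus $\theta_\mu=1$, and the optimal time is
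\begin{equation}
t_{\rm opt}=\big[1+o(1)\big]\frac{\hbar n}{2J}.
\label{optimal}
\end{equation}
It does not depend on the strength of the superlattice or of the disorder.

The discrete Fourier transform, $\langle k|U|j\rangle=e^{2\pi ijk/n}/\sqrt n$, also has uniform $\mu$. Elements of $Y$ between sites a distance $l\neq0$ apart have modulus $1/[2L\sin(\pi l/n)]$. Using $\sin\pi x\geq\pi x(1-x)$,
\begin{equation}
\|[X,Y]\|_2^2\leq\sum_{l=1}^{n-1}\frac{1}{2\pi^2n(n-l)}\to0.
\end{equation}
Equation~(\ref{optimal}) is therefore also the optimal time for the Fourier transform on a uniform lattice.

\subsection{Trapped Lattices}

For $J_j=J$ and $\varepsilon_j=\varepsilon(j/L)$ with $\varepsilon$ continuous, the same polynomial argument shows that $\mu$ is the distribution of
\begin{equation}
\big(x,\;\mathcal N(\varepsilon(x)-2J\cos p)\big)
\end{equation}
with $x$ and $p$ uniform. In a centered harmonic trap, the top of the spectrum is reached at both walls, so the point $(0,1)$ is in the support of $\mu$. Hence $\theta_\mu\geq1$, and Eq.~(\ref{criterion}) gives the optimal time for both measures of error.

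The point $(1,0)$ is not in the support, because the lowest states lie at the center. Any static potential gives a symmetric propagator, and so could only approximate a $U$ whose $\mu$ is symmetric in $x$ and $y$. A static potential thus cannot transform this lattice even with vanishing mean error.

\subsection{Discussion of Main Results}

The mesh of Ref.~\cite{Roth} uses two balanced tunneling pulses in each of $n$ layers, for a total of $\pi t_0$ to leading order. Equation~(\ref{optimal}) improves on this by a factor of $\pi$, and Eq.~(\ref{universal}) by a factor of two. Neither constant can be improved by any choice of potentials.

The Krawtchouk lattice of Ref.~\cite{Feder} has amplitudes $J'\sqrt{j(n-j)}$, with peak value $J\simeq nJ'/2$. Its transform takes $\pi\hbar/2\sqrt2J'\simeq1.11\,t_0$. At equal peak tunneling, an ordinary uniform lattice can therefore be transformed in less time than that protocol uses.

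The Krawtchouk eigenbasis is itself an easier target. With a phase imprint it is transformed by a quarter period of free evolution~\cite{Atakishiyev,Weimann}, which takes $\pi t_0/4$. Mirror symmetry gives $\mu(x>\frac12,y\leq\frac12)=\frac14$, so Eq.~(\ref{finite}) shows that this time is optimal among all protocols with tunneling moduli at most $J$.

The gains come at a price. The transforms of Refs.~\cite{Feder,Roth} are exact at finite $n$, and the first needs only a static tilt. Here the error vanishes as $n\to\infty$, but no rate has been derived, and the size at which the protocol overtakes the mesh is not known. The potentials must also be strong compared with $J$, which in a real lattice is limited by the band gap. Interactions and generic unitaries, which violate Eq.~(\ref{commute}), are not covered.

\section{Conclusions}
\label{sec:conclusions}

A spectral transform does not require an engineered lattice. On-site potentials can perform it on any large chain with bounded parameters, and for uniform tunneling the time needed is set by the capacity of free flight, Eq.~(\ref{criterion}). For homogeneous lattices and for the Fourier transform, all $n$ states can be delivered in the time that one wavepacket needs to cross the system.

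For thermometry and cooling, the worst-case bound is the relevant one, since a condensate occupies a single level. If the propagator is within $\delta$ of Eq.~(\ref{ST}), the mean site populations of $N_p$ non-interacting atoms differ from the initial level populations by at most $2\delta N_p$ in total, whatever the initial state. After energetic atoms have been removed, the reversed protocol restores the eigenbasis in the same time. For a separable lattice in two or three dimensions, the protocols for the different axes commute and can be run together.

It remains to find explicit smooth pulses that approach these limits at experimental sizes, and to determine how far the limits survive at finite interaction strength.

\end{document}
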